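\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\rk}{\operatorname{rk}}

\title{Countability of L-equivalence classes of surfaces}
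\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\LL$-equivalence for varieties whose moduli are invisible to Hodge theory. We prove that the class of a minimal surface of general type, or of Kodaira dimension zero, in the localised Grothendieck ring determines the algebraically closed fields over which the surface can be defined. Hence its $\LL$-equivalence class is countable, and very general Enriques or Barlow surfaces have linearly independent classes. The proof uses the blow-up formula for quantum cohomology to obtain a motivic criterion for good reduction and a motivic invariant of families over a curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K_0(\Var_k)$ be the Grothendieck ring of varieties over a field $k$, and let $\LL$ be the class of the affine line. We write
\[
\cM_k:=K_0(\Var_k)[\LL^{-1}]\otimes\Q .
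\]
Both operations lose information: $\LL$ is a zero-divisor \cite{Bor18}, and the localised ring has additive torsion \cite{BL26}.

\begin{definition}[\cite{KS18}]
We call $X$ and $Y$ \emph{$\LL$-equivalent}, and write $X\sim_\LL Y$, if their classes agree in $K_0(\Var_k)[\LL^{-1}]$.
\end{definition}

For hyperk\"ahler manifolds, Meinsma conjectured that $\LL$-equivalence implies derived equivalence. Meinsma and Moschetti proposed the analogous statement for Kuznetsov components of cubic fourfolds; see \cite[Conjectures 1.2 and 1.3]{MM25}. They link it to Kontsevich's expectation that derived categories have canonical decompositions. That expectation suggests the same implication for all varieties with nef canonical class. Since derived equivalence classes are countable \cite{AT09}, it leads to the following question.

\begin{question}\label{q:main}
Let $X$ be a smooth complex projective variety with $K_X$ nef. Are there only countably many smooth projective varieties $\LL$-equivalent to $X$?
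\end{question}

Some hypothesis on $K_X$ is needed, since all smooth cubic surfaces have the same class.

The closest earlier results are the finiteness theorems of Efimov for abelian varieties and K3 surfaces \cite{Efi18}, and of Meinsma and Moschetti for cubic fourfolds \cite{MM25}. Their proofs combine the Hodge realisation with a Torelli theorem. This gives no information along a fibre of the period map. For instance, all Enriques surfaces have the same integral Hodge realisation. So do all Barlow surfaces \cite{Bar85}, which are simply connected and of general type.

Our main result covers these surfaces.

\begin{theorem}[See Theorem \ref{thm:descent}]\label{intro:descent}
Let $Y$ be a minimal complex projective surface of Kodaira dimension $0$ or $2$, and let $k\subset\CC$ be an algebraically closed subfield. Then $Y$ is defined over $k$ if and only if $[Y]$ lies in the image of $\cM_k\to\cM_\CC$.
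\end{theorem}

\begin{corollary}[See Corollaries \ref{cor:countable} and \ref{cor:independent}]
\leavevmode
\begin{enumerate}
\item Question \ref{q:main} has a positive answer for all surfaces of Kodaira dimension $0$ or $2$.
\item In a non-isotrivial family of such minimal surfaces over a curve, any finite number of very general fibres have linearly independent classes in $\cM_\CC$.
\end{enumerate}
\end{corollary}

To prove Theorem \ref{intro:descent}, we show that a one-parameter family with constant class is isotrivial. The first step is to rule out degenerations. Monodromy cannot do this, because Enriques surfaces degenerate with trivial monodromy to unions of rational surfaces \cite{Per77}. We use instead the motivic volume of \cite{NS19}, and show that it still detects such degenerations after $\LL$ is inverted.

\begin{theorem}[See Theorem \ref{thm:reduction}]
Consider a projective semistable degeneration of minimal surfaces of Kodaira dimension $0$ or $2$. Suppose that its motivic volume agrees in $\cM_\CC$ with the class of a smooth projective surface with nef canonical class. Then the special fibre of a relative minimal model is irreducible with at most Du Val singularities.
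\end{theorem}

The second step concerns complete families, and works in every dimension.

\begin{theorem}[See Theorem \ref{thm:slope}]
Let $\cX$ and $\cY$ be smooth projective families of minimal $n$-folds of general type over a smooth projective curve $B$. If their geometric generic fibres $X$ and $Y$ are $\LL$-equivalent, then
\[
\frac{K_{\cX/B}^{n+1}}{K_X^n}=\frac{K_{\cY/B}^{n+1}}{K_Y^n}.
\]
\end{theorem}

Both steps rest on Iritani's blow-up formula \cite{Iri23,Iri26}. The idea of extracting additive invariants, called \emph{atoms}, from this formula is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY25}. So is the observation that a variety with nef canonical class has a single atom. They applied it to the rationality of cubic fourfolds; see also \cite{Gue26}. Here we apply it to motivic volumes, and to total spaces of families together with their fibre class.

We stress what is not proved. The two conjectures of \cite{MM25} are not settled here. We obtain countability rather than finiteness, and the argument does not cover Kodaira dimension one; see Remark \ref{rem:limits}.

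\section{Preliminaries}

Varieties are complex unless another field is specified. A smooth projective variety is \emph{minimal} if it is connected and its canonical class is nef.

\subsection{Grothendieck rings}\label{sec:rings}
For a variety $B$, put $\cM_B:=K_0(\Var_B)[\LL^{-1}]\otimes\Q$. A relation between classes involves finitely many varieties and morphisms, so it spreads out to a finitely generated subring of the ground field. In particular, a relation between geometric generic fibres over a curve holds over a dense open subset of a finite cover of that curve.

Let $B$ be a point or a smooth projective curve. By \cite[Theorems 3.1 and 5.1]{Bit04}, the group $K_0(\Var_B)$ is generated by smooth projective varieties with a morphism to $B$. The relations are $[\varnothing]=0$ and
\begin{equation}\label{eq:bittner}
[\Bl_ZW]-[\PP(N_{Z/W})]=[W]-[Z]
\end{equation}
for smooth closed subvarieties $Z\subset W$.

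The rational Hodge realisation extends to $\cM_\CC$. Polarisable rational Hodge structures form a semisimple category. Hence smooth projective varieties with the same class in $\cM_\CC$ have isomorphic rational Hodge structures in each degree. We also use the Hodge--Deligne polynomial, given on smooth projective varieties by
\[
\operatorname{HD}(W)=\sum_{p,q}(-1)^{p+q}h^{p,q}(W)u^pv^q.
\]

\subsection{The motivic volume}
A projective morphism $\cY\to B$ to a smooth curve is \emph{semistable} if $\cY$ is smooth and the fibres are reduced divisors with simple normal crossings. For $b\in B$, write $\cY_b=\bigcup_iD_i$ and $D_J=\bigcap_{i\in J}D_i$. Put
\begin{equation}\label{eq:volume}
\Vol_b(\cY):=\sum_{J\neq\varnothing}(-1)^{|J|-1}[\PP^{|J|-1}][D_J].
\end{equation}
By \cite[Theorem 3.1.1]{NS19}, this is the image of the generic fibre under a ring homomorphism $K_0(\Var_{\CC((t))})\to K_0(\Var_\CC)$ fixing $\LL$, where $t$ is a local parameter at $b$. In particular, suppose that $[\cY]$ and $[X\times B]$ agree in $\cM_U$ for a dense open $U\subset B$, with $X$ smooth and projective. Then $\Vol_b(\cY)=[X]$ in $\cM_\CC$ for every $b\in B$.

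\subsection{Quantum multiplication}
In this subsection, $B$ is a point or a smooth projective curve of positive genus. Let $W$ be a connected smooth projective variety with a morphism to $B$. Denote by $F\in H^2(W)$ the pullback of the class of a point of the curve, and put $F=0$ if $B$ is a point.

Every rational curve in $W$ is contracted in $B$. We therefore use only effective classes $d\in H_2(W,\Z)/\mathrm{torsion}$ with $F\cdot d=0$.

Choose a homogeneous basis $(\phi_i)$ of $H^{\mathrm{ev}}(W,\CC)$ with $\phi_0=1$. Write
\[
\tau=\sum_i t_i\phi_i=t_0+\tau_2+\tau',
\]
where $\tau_2\in H^2$ and $\tau'\in H^{\geq4}$. Set $\deg t_i=2-\deg\phi_i$ and $\deg Q^d=2c_1(W)\cdot d$. Let $R_W$ be the graded domain whose homogeneous elements are the homogeneous series
\begin{equation}\label{eq:series}
\sum_dQ^de^{\tau_2\cdot d}P_d(t_0,\tau'),
\end{equation}
where each $P_d$ is a polynomial with complex coefficients. By the divisor equation and the dimension formula, the big quantum product $\star_\tau$ on $H^*(W)$ is defined over $R_W$. We consider the operator
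\[
\mathsf E_W(\tau):=\Big(c_1(W)+\sum_i\big(1-\tfrac12\deg\phi_i\big)t_i\phi_i\Big)\star_\tau .
\]
The divisor equation gives $F\star_\tau=F\cup{}$. We denote this operator by $F$. It commutes with $\mathsf E_W$.

Let $\varphi\colon\widetilde W\to W$ be the blow-up of a connected smooth subvariety $\iota\colon Z\hookrightarrow W$ of codimension $c\geq2$, with exceptional divisor $D$. Let $\Lambda$ be the graded completed ring $\CC[\mathfrak q^{\pm1/(2c-2)}][\![Q,\widetilde\tau]\!]$. Here $Q$ is the Novikov variable of $W$, the variable $\widetilde\tau$ is the even parameter of $\widetilde W$, and $\deg\mathfrak q=2c-2$. The Novikov variables of $\widetilde W$ and $Z$ map to this domain by
\[
Q_{\widetilde W}^d\mapsto Q^{\varphi_*d}\mathfrak q^{-D\cdot d},
\qquad
Q_Z^d\mapsto Q^{\iota_*d}\mathfrak q^{-c_1(N_{Z/W})\cdot d/(c-1)}.
\]

\begin{theorem}[{\cite[Theorem 5.18, Section 5.8]{Iri23}; see also \cite{Iri26}}]\label{thm:iritani}
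There is an invertible homogeneous formal change of variables from $\widetilde\tau$ to
\[
(x,s_0,\dots,s_{c-2})\in H^{\mathrm{ev}}(W)\oplus H^{\mathrm{ev}}(Z)^{\oplus(c-1)},
\]
and there is a parity-preserving isomorphism
\[
\Psi\colon H^*(\widetilde W)\otimes\Lambda\longrightarrow
\big(H^*(W)\oplus H^*(Z)^{\oplus(c-1)}\big)\otimes\Lambda
\]
which commutes with $F$ and satisfies
\[
\Psi\,\mathsf E_{\widetilde W}(\widetilde\tau)\,\Psi^{-1}
=\mathsf E_W(\tau^\circ+x)\oplus\bigoplus_{j=0}^{c-2}\mathsf E_Z(\varsigma_j^\circ+s_j).
\]
The classes $\tau^\circ$ and $\varsigma_j^\circ$ are homogeneous of total degree two, with coefficients in $\CC[\mathfrak q^{\pm1/(c-1)}]$.
\end{theorem}

We explain how this statement is read off from Iritani's isomorphism of quantum connections, which depends on a further variable $z$. Set the odd parameters to zero, and set $Q^d=0$ whenever $F\cdot d>0$. This is possible because $F$ is nef, and it does not change the quantum products at even parameters. The derivation $Q^d\mapsto(F\cdot d)Q^d$ vanishes on the resulting ring. The connection in this direction is therefore just $z^{-1}F$ on each side, so the isomorphism commutes with $F$. The pole of the connection along $z\partial_z$ is $-z^{-1}\mathsf E$. Taking $z=0$ gives $\Psi$.

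\section{Motivic measures from atoms}

We keep the assumption that $B$ is a point or has positive genus, until Theorem \ref{thm:slope}. Let $\Omega_W$ be an algebraic closure of the fraction field of $R_W$.

\begin{definition}
An \emph{atom} of $W\to B$ is a generalised eigenspace
\[
V=V^{\mathrm{ev}}\oplus V^{\mathrm{odd}}\subset H^*(W)\otimes\Omega_W
\]
of $\mathsf E_W$. We write $N$ for the nilpotent part of $\mathsf E_W|_V$.
\begin{enumerate}
\item The \emph{type} of $V$ is the triple
$(\dim V^{\mathrm{ev}},\dim V^{\mathrm{odd}},\rk N|_{V^{\mathrm{ev}}})$.
We denote by $\beta_\theta(W)$ the number of atoms of type $\theta$.
\item For $n\geq1$ and $r\in\Q$, we denote by $\sigma_{n,r}(W)$ the number of atoms on which
\[
N^nF\neq0\qquad\text{and}\qquad N^{n+1}=-rN^nF.
\]
\end{enumerate}
Both functions are extended additively to disjoint unions.
\end{definition}

\begin{lemma}\label{lem:blowup}
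If $\nu$ is one of the functions $\beta_\theta$ or $\sigma_{n,r}$, then
\[
\nu(\Bl_ZW)=\nu(W)+(c-1)\nu(Z).
\]
\end{lemma}

\begin{proof}
We first check that the substitutions in Theorem \ref{thm:iritani} embed $R_{\widetilde W}$, $R_W$ and $R_Z$ into $\Lambda$. For $\widetilde W$, this holds because $d$ is determined by $\varphi_*d$ and $D\cdot d$.

For $Z$, take a series \eqref{eq:series} and consider the coefficient of $Q^e$ in its image. Only finitely many effective classes $d$ satisfy $\iota_*d=e$, since an ample class on $W$ restricts to an ample class on $Z$. Each contributes a unit times $e^{s_j\cdot d}$ times a translate of $P_d$. The exponentials involve only the divisor coordinates of $s_j$, and the polynomials involve only the other coordinates. Distinct exponentials are linearly independent, so the image vanishes only if every $P_d$ vanishes. The same argument applies to $W$.

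The conditions defining $\nu$ are unchanged by field extension. We may therefore compute all three terms over an algebraic closure of the fraction field of $\Lambda$. The coordinate of $x$ or $s_j$ along $H^0$ adds a scalar to the corresponding block of Theorem \ref{thm:iritani}, and does not occur in the other blocks. Thus the $c$ blocks have disjoint spectra. Consequently $\Psi$ identifies the atoms of $\widetilde W$, with their parity and their operators $N$ and $F$, with the atoms of the blocks.
\end{proof}

\begin{proposition}\label{prop:measure}
Each of these functions extends to a $\Q$-linear map $\nu\colon\cM_B\to\Q$ with $\nu(\LL\xi)=\nu(\xi)$. If $B$ is a curve and $U\subset B$ is a dense open subset, then $\sigma_{n,r}$ factors through $\cM_U$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be a vector bundle of rank $c\geq2$ on a smooth projective variety $Z$ over $B$. We claim that $\nu(\PP(\mathcal E))=c\,\nu(Z)$.

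Put $W=\PP(\mathcal E\oplus\cO)\times\PP^1$. The zero section gives subvarieties
\[
Z_0=Z\times\{0\}\subset Z_1=Z\times\PP^1\subset W.
\]
The blow-up of the product of their ideals can be constructed in two ways. One can blow up $Z_0$, and then the strict transform of $Z_1$, which is isomorphic to $Z_1$. Or one can blow up $Z_1$, and then the preimage $\PP(\mathcal E)$ of $Z_0$, which has codimension two. Lemma \ref{lem:blowup} gives
\[
\nu(W)+c\,\nu(Z)+(c-1)\nu(Z_1)=\nu(W)+(c-1)\nu(Z_1)+\nu(\PP(\mathcal E)),
\]
which is the claim.

It follows that $\nu$ respects \eqref{eq:bittner}, and that $\nu([\PP^1]\xi)=2\nu(\xi)$. This proves the first assertion. The kernel of the surjection $\cM_B\to\cM_U$ is generated over $\Q[\LL^{\pm1}]$ by smooth projective varieties mapping to a point of $B\setminus U$. On these $F=0$, so $\sigma_{n,r}$ vanishes.
\end{proof}

The next lemma is the computation for nef canonical class from \cite{KKPY25}. We include the proof because we need the leading term of $N$.

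\begin{lemma}\label{lem:nef}
A minimal variety $W$ has exactly one atom. On it, the operator $N-c_1(W)\cup{}$ raises cohomological degree by at least four.
\end{lemma}

\begin{proof}
Write $|\gamma|$ for half the degree of a class $\gamma$. The operator $\mathsf E_W-t_0$ is quantum multiplication by $c_1(W)$ plus classes $\gamma$ with $|\gamma|\geq2$. A term of $\gamma\star_\tau$ with curve class $d$ and further insertions $\phi_{i_1},\dots,\phi_{i_m}\in H^{\geq4}$ raises half the degree by
\[
|\gamma|+\sum_{a=1}^m(|\phi_{i_a}|-1)+K_W\cdot d.
\]
This is at least one, so $\mathsf E_W-t_0$ is nilpotent. It equals one only if $\gamma=c_1(W)$, $m=0$ and $c_1(W)\cdot d=0$. By the divisor equation, such a term vanishes unless $d=0$.
\end{proof}

Call an atom \emph{large} if $\dim V^{\mathrm{ev}}\geq3$.

\begin{corollary}\label{cor:surfaces}
Let $B$ be a point. Points, curves and birationally ruled surfaces have no large atoms. A non-ruled surface with minimal model $S$ has exactly one. Its type is
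\[
(b_2(S)+2,\ 2b_1(S),\ \varepsilon),
\]
where $\varepsilon=1$ if $\kappa(S)=0$, and $\varepsilon=2$ otherwise.
\end{corollary}

\begin{proof}
The statement is clear for points and curves. By Lemma \ref{lem:blowup}, the number of large atoms of each type is a birational invariant of surfaces. It is zero for $C\times\PP^1$ by Proposition \ref{prop:measure}.

For minimal $S$, apply Lemma \ref{lem:nef}. If $w$ is the coordinate of the point class, then $N(1)=c_1(S)-w[\mathrm{pt}]$, and $N$ is cup product with $c_1(S)$ on $H^2\oplus H^4$. Its rank on even cohomology is one if $K_S$ is numerically trivial, and two otherwise.
\end{proof}

\begin{theorem}\label{thm:slope}
Let $\cX,\cY\to B$ be smooth projective families of minimal $n$-folds of general type over a smooth projective curve of any genus. Suppose that their geometric generic fibres $X$ and $Y$ have the same class in $\cM_{\overline{\CC(B)}}$. Then
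\[
K_{\cX/B}^{n+1}/K_X^n=K_{\cY/B}^{n+1}/K_Y^n.
\]
\end{theorem}

\begin{proof}
A finite base change multiplies both sides by its degree. We may therefore assume that $B$ has positive genus and that the two classes agree in $\cM_U$ for a dense open $U\subset B$. All rational curves in $\cX$ and $\cY$ then lie in fibres, so both total spaces are minimal by the cone theorem.

Since $\dim\cX=n+1$, Lemma \ref{lem:nef} shows that on its unique atom
\[
N^{n+1}=c_1(\cX)^{n+1}\cup{},\qquad N^nF=c_1(\cX)^nF\cup{}\neq0.
\]
Hence $\sigma_{n,r}(\cX)$ is $1$ for $r=K_\cX^{n+1}/K_X^n$, and $0$ for all other $r$. The same holds for $\cY$, so Proposition \ref{prop:measure} gives
$K_\cX^{n+1}/K_X^n=K_\cY^{n+1}/K_Y^n$. Subtracting $(n+1)\deg K_B$ from both sides proves the theorem.
\end{proof}

\begin{corollary}\label{cor:complete}
In the situation of Theorem \ref{thm:slope}, suppose that $\cX\to B$ is a product family. Then the general fibres of $f\colon\cY\to B$ are birational to each other.
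\end{corollary}

\begin{proof}
The theorem gives $K_{\cY/B}^{n+1}=0$. The bundles $f_*\omega_{\cY/B}^m$ are nef \cite{Kaw82}. For sufficiently divisible $m$ they generate $\omega_{\cY/B}^m$, by the base point free theorem. Thus $K_{\cY/B}$ is nef.

If the general fibres were not birational, then $f_*\omega_{\cY/B}^m$ would be non-zero and ample for some $m$, by the main theorem of \cite{Kol87}. Then $K_{\cY/B}-\epsilon F$ would be $\Q$-linearly equivalent to an effective divisor for some rational $\epsilon>0$, where $F$ is a fibre. Intersecting with $K_{\cY/B}^n$ would give $K_{\cY/B}^{n+1}\geq\epsilon K_Y^n>0$, a contradiction.
\end{proof}

\section{A criterion for good reduction}

Let $\cY\to B$ be a semistable family of surfaces over a smooth curve, with minimal general fibre $Y$. The semistable minimal model program \cite[Chapter 7]{KM98} produces a projective morphism $\cY'\to B$ with the same generic fibre and the following properties:
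\begin{enumerate}
\item $\cY'$ is $\Q$-factorial and $K_{\cY'}$ is nef over $B$;
\item every pair $(\cY',\cY'_b)$ is dlt, and the fibres are reduced with normal components;
\item the map $\cY\dashrightarrow\cY'$ contracts only ruled divisors.
\end{enumerate}
We call $\cY'$ a \emph{relative minimal model}.

\begin{theorem}\label{thm:reduction}
Assume that $\kappa(Y)\in\{0,2\}$, and that $\Vol_b(\cY)=[X]$ in $\cM_\CC$ for a minimal surface $X$. Then $\cY'_b$ is irreducible with at most Du Val singularities.
\end{theorem}

\begin{proof}
We first find a distinguished component of $\cY_b$. Apply the measures $\beta_\theta$ to \eqref{eq:volume}, for the types $\theta$ of large atoms. The terms with $|J|\geq2$ contribute nothing, so
\[
\sum_i\beta_\theta(D_i)=\beta_\theta(X).
\]
By Corollary \ref{cor:surfaces}, exactly one component $D_0$ is non-ruled. Its minimal model $S$ has the same Betti numbers as $X$. Comparing coefficients of $u^2$ in the Hodge--Deligne polynomials gives
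\[
p_g(X)=\sum_ip_g(D_i)=p_g(S).
\]
Thus $K_S^2=K_X^2$ by Noether's formula.

Evaluating the same polynomials at $(0,1)$ and at $(1,1)$ gives
\begin{align*}
\chi(\cO_X)&=\sum_J(-1)^{|J|-1}\chi(\cO_{D_J})=\chi(\cO_{\cY_b})=\chi(\cO_Y),\\
e(X)&=\sum_i e\Big(D_i\setminus\bigcup_{j\neq i}D_j\Big)=e(Y).
\end{align*}
The last equality holds because the Milnor fibres along the double locus have Euler characteristic zero. Hence
\begin{equation}\label{eq:K2}
K_S^2=K_Y^2.
\end{equation}

Since $D_0$ is not ruled, its strict transform is a component $D$ of $\cY'_b$. Adjunction gives $K_{\cY'}|_D\sim_\Q K_D+\Delta_D$. The different $\Delta_D$ is effective and contains every curve in which $D$ meets another component.

Let $\mu\colon\widetilde D\to D$ be the minimal resolution, and let $\pi\colon\widetilde D\to S$ be the contraction to the minimal model. The nef divisor $P:=\mu^*(K_D+\Delta_D)$ can be written as
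\[
P=K_{\widetilde D}+\Delta=\pi^*K_S+G,\qquad G\geq\Delta\geq0,
\]
with $\mu_*\Delta=\Delta_D$. Here $\Delta\geq0$ follows from the negativity lemma, because $K_{\widetilde D}$ is $\mu$-nef. We claim that $G=0$.

Suppose that $\kappa(Y)=2$. The number $K_Y^2$ is the sum of the non-negative numbers $K_{\cY'}^2\cdot D'$ over the components $D'$ of $\cY'_b$. Therefore
\[
K_Y^2\geq P^2=K_S^2+\pi^*K_S\cdot G+P\cdot G.
\]
The last two terms are non-negative, so both vanish by \eqref{eq:K2}. Their difference gives $G^2=0$. As $K_S^2>0$, the Hodge index theorem implies that $G$ is numerically trivial. Being effective, it is zero.

Suppose that $\kappa(Y)=0$. Then $K_{\cY'}$ is $\Q$-linearly equivalent to a divisor supported on fibres. It is nef over $B$, so Zariski's lemma shows that it is numerically trivial on every fibre. Thus $\pi^*K_S+G\equiv0$. Intersecting with an ample divisor gives $G=0$ again.

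In both cases $\Delta=0$ and $\Delta_D=0$. Since $\cY'$ is $\Q$-factorial, any other component meeting $D$ would meet it in a curve. The fibre is connected, so $\cY'_b=D$. Finally, $K_{\widetilde D}=\mu^*K_D$, which means that $D$ has at most Du Val singularities.
\end{proof}

When the class of the fibres is constant, the remaining singularities can be removed without losing projectivity.

\begin{proposition}\label{prop:smooth}
Let $U$ be a smooth connected curve, and let $\cY\to U$ be a smooth projective family of minimal surfaces of Kodaira dimension $0$ or $2$. Suppose that $[\cY]=[X\times U]$ in $\cM_U$ for a minimal surface $X$. Then, after a finite extension of $\CC(U)$, the generic fibre extends to a smooth projective family of minimal surfaces over a smooth projective curve.
\end{proposition}

\begin{proof}
After a finite base change, the generic fibre has a semistable model over a smooth projective curve $B$. We may also assume that the N\'eron--Severi group of the geometric generic fibre is generated by divisors defined over $\CC(B)$. Let $\cY'\to B$ be a relative minimal model. The closures $L_1,\dots,L_m$ of these divisors in $\cY'$ are $\Q$-Cartier. Their restrictions span the rational N\'eron--Severi group of a very general fibre.

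The motivic volume equals $[X]$ at every point of $B$. By Theorem \ref{thm:reduction}, every fibre of $\cY'$ has at most Du Val singularities. Suppose that $\cY'_b$ is singular. Over a finite cover of a small disc around $b$, there is a simultaneous resolution \cite[Theorem 4.28]{KM98}. Its central fibre contains a $(-2)$-curve $C$ which is contracted in $\cY'$. In particular, $C\cdot L_i=0$ for every $i$.

By Section \ref{sec:rings}, the fibres over the punctured disc all have the rational Hodge structure of $X$. The period map of $H^2$ on the disc therefore has countable image, and so it is constant. Hence the class of $C$ remains of type $(1,1)$ on every fibre. On a very general fibre it is a rational combination of the $L_i$, and it is orthogonal to all of them. This contradicts $C^2=-2$.

Thus all fibres are smooth, and the flat morphism $\cY'\to B$ is smooth.
\end{proof}

\section{Countability of $\LL$-equivalence classes}

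Polarised minimal surfaces with a fixed Hilbert polynomial have a quasi-projective coarse moduli space \cite[Theorem 1.13]{Vie95}. Here polarisations are taken up to numerical equivalence, so that one surface accounts for only countably many points; see \cite[Section 7.6]{Vie95}. Consequently, if a smooth projective family of minimal surfaces over a connected curve contains only countably many isomorphism classes, then all its fibres are isomorphic.

\begin{proposition}\label{prop:isotrivial}
Under the assumptions of Proposition \ref{prop:smooth}, all fibres of $\cY\to U$ are isomorphic.
\end{proposition}

\begin{proof}
Let $\cY'\to B$ be the smooth projective family given by Proposition \ref{prop:smooth}. It agrees with a base change of $\cY$ away from finitely many fibres. It therefore suffices to show that it contains only countably many isomorphism classes.

For surfaces of general type, this follows from Corollary \ref{cor:complete}, since birational minimal surfaces are isomorphic.

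For K3 surfaces and abelian surfaces, the period map is constant, as in the proof of Proposition \ref{prop:smooth}. We conclude by the Torelli theorem, using $H^1$ in the abelian case.

For Enriques surfaces, the moduli space is quasi-affine \cite{Bor96}, so the moduli map is constant on the projective curve $B$.

For bielliptic surfaces, consider the $j$-invariants of the Albanese curve and of the Albanese fibre. They are holomorphic functions on $B$, hence constant. A bielliptic surface is a quotient $(E_1\times E_2)/G$, where $E_1$ is isogenous to the Albanese curve and $E_2$ is the Albanese fibre. So only countably many surfaces have these two invariants.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $Y$ be a minimal surface of Kodaira dimension $0$ or $2$, and let $k\subset\CC$ be an algebraically closed subfield. Then $Y$ is defined over $k$ if and only if $[Y]$ lies in the image of $\cM_k\to\cM_\CC$.
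\end{theorem}

\begin{proof}
One implication is clear. For the other, suppose that $[Y]=\xi_\CC$ with $\xi\in\cM_k$. Spread out $Y$ and this relation over a finitely generated $k$-subalgebra $A\subset\CC$, and put $T=\operatorname{Spec}A$. After shrinking $T$, we obtain a smooth projective family $\cY\to T$ of minimal surfaces of Kodaira dimension $\kappa(Y)$, such that $[\cY]=\xi_T$ in $\cM_T$.

Choose $u_0\in T(k)$, and let $X$ be the base change to $\CC$ of the fibre over $u_0$. Then $[X]=\xi_\CC$, so
\[
[\cY_\CC]=[X\times T_\CC]\quad\text{in }\cM_{T_\CC}.
\]
The inclusion $A\subset\CC$ defines a point $u_1\in T(\CC)$ with fibre $Y$. Since $T_\CC$ is irreducible, $u_0$ and $u_1$ coincide or lie on an irreducible curve. In the second case, apply Proposition \ref{prop:isotrivial} to the normalisation of that curve. In both cases $Y\simeq X$, and $X$ is defined over $k$.
\end{proof}

\begin{corollary}\label{cor:countable}
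Let $X$ be a smooth projective surface of Kodaira dimension $0$ or $2$. The smooth projective varieties $\LL$-equivalent to $X$ form countably many birational classes. If $X$ is minimal, they form countably many isomorphism classes.
\end{corollary}

\begin{proof}
Let $Y\sim_\LL X$. It has the Hodge numbers of $X$, so it is a connected surface. By Proposition \ref{prop:measure} and Corollary \ref{cor:surfaces}, it is not ruled, and the minimal models $X_0$ and $Y_0$ have atoms of the same type. In particular, $b_2(X_0)=b_2(Y_0)$. Hence $X$ and $Y$ are obtained from $X_0$ and $Y_0$ by the same number of blow-ups, and $X_0\sim_\LL Y_0$.

If $\kappa(X)=0$, the type of the atom shows that $\kappa(Y)=0$. If $\kappa(X)=2$, equality of Hodge numbers gives $K_{Y_0}^2=K_{X_0}^2>0$, so $\kappa(Y)=2$.

Let $k$ be a countable algebraically closed field of definition of $X_0$. By Theorem \ref{thm:descent}, the surface $Y_0$ is defined over $k$, which leaves countably many possibilities. If $X$ is minimal, then $Y=Y_0$.
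\end{proof}

\begin{corollary}\label{cor:independent}
Let $\cY\to U$ be a smooth projective family of minimal surfaces of Kodaira dimension $0$ or $2$ over a smooth connected curve. Assume that its fibres are not all isomorphic. Then, for very general $(u_1,\dots,u_m)\in U^m$, the classes $[\cY_{u_1}],\dots,[\cY_{u_m}]$ are linearly independent in $\cM_\CC$.
\end{corollary}

\begin{proof}
Let $k_0$ be a countable algebraically closed field of definition of the family. Choose $(u_1,\dots,u_m)$ generic over $k_0$, and suppose that there is a linear relation. We may assume that the coefficient of $[\cY_{u_1}]$ is non-zero.

By Theorem \ref{thm:descent}, the surface $\cY_{u_1}$ is then defined over the algebraic closure $k$ of $k_0(u_2,\dots,u_m)$. The point $u_1$ is generic over $k$, so its orbit under $\operatorname{Aut}(\CC/k)$ contains all but countably many points of $U$. The fibres over this orbit are all isomorphic. The family thus contains only countably many isomorphism classes, a contradiction.
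\end{proof}

\begin{remark}\label{rem:limits}
In Kodaira dimension one, the proof of Theorem \ref{thm:reduction} still produces the surface $S$. However, $K_S^2=0$, so the Hodge index theorem no longer excludes that $G$ is a positive multiple of an elliptic fibre. In higher dimension, Theorem \ref{thm:slope} remains available. What is missing there is an analogue of Corollary \ref{cor:surfaces} for components whose minimal models are singular.
\end{remark}

\end{document}
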